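# On the Logic of 1-Provability of HA

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sentence is *1-provable* in a theory if it follows from the theory and a true $\Pi_1$-sentence. Over Peano Arithmetic, provability and 1-provability have the same decidable modal logic. We prove that the logic of 1-provability of Heyting Arithmetic is undecidable, although its logic of provability is decidable by a theorem of Mojtahedi. Hence the intuitionistic counterpart of Japaridze's polymodal logic is undecidable. We also prove that the true laws of provability and 1-provability in $\mathsf{HA}$ are not recursively enumerable. The main tool is a list of modal axioms that forces every nontrivial arithmetical solution to carry a finite structure.

## 1 Introduction

Modal logic can record the laws that formal provability obeys. The idea goes back to [Gödel 1933], and [Artemov and Beklemishev 2004] surveys the subject. For Peano Arithmetic $\mathsf{PA}$, [Solovay 1976], building on [Löb 1955], established two facts:

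- The laws of provability that $\mathsf{PA}$ proves form the decidable logic $\mathsf{GL}$.
- The true laws of provability form a decidable extension of $\mathsf{GL}$.

These facts persist for stronger notions of provability. The logic of $\omega$-provability is again $\mathsf{GL}$ [Boolos 1980]. So is the logic of *$n$-provability*, that is, provability from true $\Pi_n$-sentences [Smoryński 1985]. The joint logic of the $n$-provability operators is the decidable system $\mathsf{GLP}$ [Japaridze 1988; Ignatiev 1993], on which the applications of provability logic to ordinal analysis rest [Beklemishev 2004].

Heyting Arithmetic $\mathsf{HA}$ proved much harder. After work including [Myhill 1973; Leivant 1979; Visser 2002; Iemhoff 2003; Ardeshir and Mojtahedi 2018], its provability logic was axiomatized and shown decidable in [Mojtahedi 2022]. It is natural to expect the classical theory of strong provability to have an intuitionistic version as well.

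In this paper we show that this expectation fails at the first step. Write $\Box A$ for "$A$ is provable in $\mathsf{HA}$" and $[1]A$ for "$A$ is provable in $\mathsf{HA}$ from a true $\Pi_1$-sentence".

**Theorem A.** *The set of formulas in the single modality $[1]$ all of whose arithmetical instances are provable in $\mathsf{HA}$ is undecidable.*

**Theorem B.** *The set of formulas in $\Box$ and $[1]$ all of whose arithmetical instances are true is not recursively enumerable. Neither is the set of rules in the modality $[1]$ that are admissible in $\mathsf{HA}$.*

Thus $\Box$ and $[1]$ have different logics over $\mathsf{HA}$. Moreover, the polymodal provability logic of $\mathsf{HA}$ is undecidable however the operators above $[1]$ are defined. We do not determine the exact complexity of these sets. In particular, we leave open whether the set in Theorem A is recursively enumerable.

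The proof reduces the periodic tiling problem. Given mutually exclusive $\Sigma_1$-sentences, thought of as possible outcomes, a $\Pi_1$-hypothesis determines the set of outcomes that it leaves open. By the disjunction property, provability from that hypothesis can express relations between several outcomes, and this suffices to describe a grid. The main difficulty is the converse: recovering a *finite* grid from arbitrary sentences that satisfy the modal axioms.

Several ingredients are borrowed:

- the slash of [Kleene 1962; Aczel 1968], formalized in the manner of [Myhill 1973; Visser 2002];
- independent sentences in the style of [Mostowski 1961];
- the partially conservative sentences of [Guaspari 1979];
- the device of cutting off a self-referential sentence at its first refutation, familiar from [Lindström 1997].

Periodic tilings were recently coded in lattices of finite sets to show that Medvedev's logic is undecidable [Almeida and Knudstorp 2026; Pawlowski 2026]. Our coding is related in spirit, but does not use those results.

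### Road map

Section 2 fixes notation and collects known facts. Section 3 proves the formalized disjunction and existence properties that we need. Section 4 assigns a modal rule to each tile system. Section 5 states the reduction, derives Theorems A and B, and then proves the two directions of the reduction.

## 2 Preliminary definitions and facts

We introduce the modal languages (2.1), 1-provability (2.2), the logics under study (2.3) and tilings (2.4). Subsection 2.5 recalls two self-referential constructions.

### 2.1 Propositional languages

The language $\mathcal L_1$ is built from propositional variables by $\bot,\wedge,\vee,\to$ and the unary operator $[1]$. The language $\mathcal L_{01}$ also has $\Box$. We write $[1]^k$ and $\Box^k$ for $k$-fold iterations.

### 2.2 Arithmetic and 1-provability

We take $\mathsf{HA}$ with symbols for all primitive recursive functions, and $\bot$ is $0=1$. The sign $\vdash$ alone denotes derivability in $\mathsf{HA}$. We identify formulas with their codes. Let $\mathrm{Prf}(d,A)$ be the usual proof predicate, under which each proof has one conclusion, and put $\Box A:=\exists d\,\mathrm{Prf}(d,A)$. Free variables under $\Box$ are replaced by their numerals.

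A $\Pi_1$-sentence has the form $\forall y\,\gamma(y)$, with $\gamma$ a bounded formula in $0,S,+,\cdot$. Let $\mathrm{Sat}(\pi,y)$ be the primitive recursive relation "$\pi$ is a $\Pi_1$-sentence whose matrix holds at $y$". Put
$$\mathrm{Tr}(\pi):=\forall y\,\mathrm{Sat}(\pi,y),\qquad \pi{\restriction}c:=\forall y\le c\ \mathrm{Sat}(\pi,y).$$
$\mathsf{HA}$ proves that $\Box(\mathrm{Tr}(\pi)\leftrightarrow\pi)$ for all $\pi\in\Pi_1$. Define
$$[1]A:=\exists\pi\,\exists d\,\big(\pi\in\Pi_1\wedge\mathrm{Prf}(d,\pi\to A)\wedge\mathrm{Tr}(\pi)\big).$$

We also call a formula $\Pi_1$ or $\Sigma_1$ when the usual normal form transformations make it so. We use the following standard facts without comment:

- $\mathsf{HA}$ is sound and provably $\Sigma_1$-complete.
- In $\mathsf{HA}$, the $\Sigma_1$-formulas are closed under bounded universal quantification.
- $\mathsf{PA}$ is $\Pi_2$-conservative over $\mathsf{HA}$ [Friedman 1978].

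**Lemma 2.1.** *For each $k\ge1$, $\mathsf{HA}$ proves that for all $\pi\in\Pi_1$ and all sentences $A$:*

1. $\Box(\pi\to A)\to\Box(\pi\to[1]A)$;
2. $\mathrm{Tr}(\pi)\wedge\Box^k(\pi\to A)\to[1]^kA$.

*Proof.* $\mathsf{HA}$ verifies that $\vdash\Box(\pi\to A)\to(\pi\to[1]A)$. With $\Sigma_1$-completeness this gives (1). For $k\geq2$, placing the same implication under $k-1$ boxes gives $\Box^k(\pi\to A)\to\Box^{k-1}(\pi\to[1]A)$. So (2) follows by induction on $k$, the case $k=1$ being the definition of $[1]$. ∎

### 2.3 Arithmetical substitutions

A *substitution* $*$ assigns an arithmetical sentence to each variable. It commutes with the connectives and interprets $\Box$ and $[1]$ as above. For a theory $U\supseteq\mathsf{HA}$ put
$$\mathsf{PL}_1(U):=\{A\in\mathcal L_1: U\vdash A^*\text{ for all }*\},$$
and define $\mathsf{PL}_{01}(U)$ likewise for $\mathcal L_{01}$. The modalities always refer to $\mathsf{HA}$. We write $\mathsf{TA}$ for true arithmetic. A rule $A/B$ is *admissible* if $\vdash A^*$ implies $\vdash B^*$ for every $*$.

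### 2.4 Tilings

A *tile system* is a nonempty finite set $W$ with relations $H,V\subseteq W^2$. A *tiling* is a map $\tau:\mathbb Z^2\to W$ such that, for all $x,y$,
$$(\tau(x,y),\tau(x+1,y))\in H,\qquad(\tau(x,y),\tau(x,y+1))\in V.$$
A *periodic tiling* is such a map on some $\mathbb Z_m\times\mathbb Z_n$. Let $\mathrm{Per}_W$ be the $\Sigma_1$-sentence saying that $W$ has a periodic tiling.

**Theorem 2.2** [Gurevich and Koryakov 1972]. *The tile systems that have a periodic tiling and those that have no tiling are recursively inseparable.*

If $W$ has no tiling, then by compactness some finite square cannot be tiled. In that case $\vdash\neg\mathrm{Per}_W$.

### 2.5 Two self-referential constructions

**Lemma 2.3.** *For every finite set $X$ there are $\Sigma_1$-sentences $\sigma_x$ $(x\in X)$ such that $\nvdash\neg\sigma_x$, and $\vdash\neg(\sigma_x\wedge\sigma_z)$ for $x\ne z$.*

*Proof.* Choose syntactically distinct simultaneous fixed points
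$$\sigma_x\leftrightarrow\exists d\,\Big(\mathrm{Prf}(d,\neg\sigma_x)\wedge\forall e<d\bigwedge_{z\in X}\neg\mathrm{Prf}(e,\neg\sigma_z)\Big).$$
They are provably exclusive. Suppose that some $\neg\sigma_x$ is provable, and let the least proof of such a sentence prove $\neg\sigma_z$. Then $\sigma_z$ is true and hence provable, contradicting consistency. ∎

**Lemma 2.4** (after Guaspari). *If $\nvdash\neg\sigma$, there is a $\Sigma_1$-sentence $\rho$ such that:*

1. *$\nvdash\neg(\sigma\wedge\rho)$;*
2. *$\mathsf{HA}$ proves that $\Box(\pi\wedge\sigma\to\neg\neg\rho)\to\Box(\pi\to\neg\sigma)$ for all $\pi\in\Pi_1$.*

*Proof.* Let $Q(\pi,d)$ say that $\pi\in\Pi_1$ and $d$ proves $\pi\wedge\sigma\to\neg\neg\rho$. Choose $\rho$ with
$$\rho\leftrightarrow\exists y\,\Big(\mathrm{Prf}(y,\sigma\to\neg\rho)\wedge\forall\pi,d<y\,\big(Q(\pi,d)\to\exists z\,\neg\mathrm{Sat}(\pi,z)\big)\Big).$$

(1) Suppose that $y$ proves $\sigma\to\neg\rho$. Then $\vdash\sigma\to\neg\pi$ for each of the finitely many pairs $\pi,d<y$ satisfying $Q$. Double negation commutes with finite conjunctions, so $\vdash\sigma\to\neg\neg\rho$. Hence $\vdash\neg\sigma$, contrary to assumption.

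(2) Reason in $\mathsf{HA}$ and assume $Q(\pi,d)$. It suffices to show $\Box(\pi\wedge\sigma\to\neg\rho)$. This is clear if some $y\le\max(\pi,d)$ proves $\sigma\to\neg\rho$. Otherwise it is provable that every witness $y$ for $\rho$ exceeds $\pi$ and $d$. Then $\Box(\rho\to\neg\pi)$, as required. ∎

## 3 Provable disjunction and existence properties

A *negative hypothesis* is a finite conjunction of $\Pi_1$-sentences and negated sentences. This section shows that $\mathsf{HA}$ verifies the disjunction and existence properties under such hypotheses, at the cost of one box. The method is known; we include the proof because we need uniformity in the hypothesis.

**Theorem 3.1 (Extraction).** *For each $n\ge1$, $\mathsf{HA}$ proves that for all negative hypotheses $\Gamma$ and all sentences $A,A_1,\dots,A_n$:*

- **(a)** $\ \Box\big(\Gamma\to\bigvee_kA_k\big)\to\Box\bigvee_k\Box(\Gamma\to A_k)$;
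- **(b)** $\ \Box(\Gamma\to[1]A)\to\Box\,\exists\pi\in\Pi_1\,\big(\Box(\Gamma\to\pi)\wedge\Box(\pi\to A)\big)$;
- **(c)** $\ \Box(\Gamma\to[1]A)\to\Box\Box(\Gamma\to A)$.

*Proof.* Since $\Gamma$ is equivalent to $\neg\neg\Gamma$, we may assume $\Gamma=\neg G$. Write $\Box_\Gamma B$ for $\Box(\Gamma\to B)$. Define a translation $B\mapsto B^\flat$ as follows:

- $B^\flat:=B\vee\Box_\Gamma\bot$ for atomic $B$;
- $\flat$ commutes with $\wedge$, $\vee$ and $\exists$;
- $(B\to B')^\flat:=(B^\flat\to B'^\flat)\wedge\Box_\Gamma(B\to B')$;
- $(\forall xB)^\flat:=\forall x\,B^\flat\wedge\Box_\Gamma\forall xB$.

Induction on $B$ gives
$$\vdash\Box_\Gamma\bot\to B^\flat\qquad\text{and}\qquad\vdash B^\flat\to\Box_\Gamma B.\tag{3.1}$$
It also shows that $\flat$ commutes with substitution of terms, up to provable equivalence.

Next, $\vdash B$ implies $\vdash B^\flat$, by induction on the derivation. For a logical axiom or rule, the unboxed part of the translation follows from the same axiom or rule for the translated formulas. The boxed conjuncts follow from the second half of (3.1) and the closure of $\Box_\Gamma$ under derivations. Ex falso and the equality and successor axioms use the first half of (3.1). The defining equations imply their translations. The translation of induction for $B$ follows from induction for $B^\flat$.

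We also have $\vdash\Gamma^\flat$. Indeed, $\Box_\Gamma\neg G$ holds, and $G^\flat$ implies $\Box_\Gamma G$, hence $\Box_\Gamma\bot$, hence $\bot^\flat$. Consequently,
$$\vdash\Gamma\to B\quad\text{implies}\quad\vdash B^\flat.$$

If $B=\bigvee_kA_k$, then $B^\flat$ implies $\bigvee_k\Box_\Gamma A_k$ by (3.1). If $B=[1]A$, then $B^\flat$ implies that either $\Box_\Gamma\bot$, or there is $\pi\in\Pi_1$ with $\Box(\pi\to A)$ and $\Box_\Gamma\mathrm{Tr}(\pi)$. In the second case $\Box_\Gamma\pi$. In the first case we can take $\pi:=\forall y\,\bot$.

All these transformations of proofs are primitive recursive, and the inductions verifying them are available in $\mathsf{HA}$. This proves (a) and (b), and (c) follows from (b). ∎

By soundness we obtain the unformalized version.

**Corollary 3.2.** *Let $\Gamma$ be a negative hypothesis. If $\vdash\Gamma\to\bigvee_kA_k$, then $\vdash\Gamma\to A_k$ for some $k$. If $\vdash\Gamma\to[1]A$, then $\vdash\Gamma\to A$.*

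## 4 The rule of a tile system

Fix a tile system $(W,H,V)$. We use four *sorts*: $0$ and $1$ for even and odd columns, and $2$ and $3$ for even and odd rows. Put $0'=1$, $1'=0$, $2'=3$ and $3'=2$. A sort $j$ is *transversal* to $i$ if $j\notin\{i,i'\}$. Put $M_0=M_1=H$ and $M_2=M_3=V$.

For each sort $i$ take variables $s_i,p_i,a_i,u_i,f_i$. For transversal $i,j$ and $t\in W$ take a variable $r^t_{ij}=r^t_{ji}$. Abbreviate
$$E_i:=\neg p_i\vee\neg p_{i'}.$$

**Definition 4.1.** $D_W$ is the conjunction of the following formulas. Here $i$ is any sort, $l\ne i$, and $j$ is transversal to $i$.

- **(D1)** $\ p_i\to s_i,\quad\neg(s_i\wedge s_l),\quad\neg s_i\to[1]\neg s_i,\quad\neg p_i\to[1]\neg p_i$.
- **(D2)** $\ [1]\big([1]a_i\to[1]\neg p_i\big)\to[1]^2\neg p_i$.
- **(D3)** $\ [1]\big(\neg\neg s_i\wedge\neg p_i\to a_i\big)\to[1]^2a_i$.
- **(D4)** $\ a_i\wedge a_j\to\bigvee_{t\in W}r^t_{ij},\qquad a_i\wedge a_{i'}\to u_i\vee(u_i\to E_i)$.
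- **(D5)** $\ u_i\wedge r^t_{ij}\wedge r^{v}_{i'j}\to E_i\vee\neg p_j$, for $(t,v)\notin M_i$.
- **(D6)** $\ [1]\big([1]u_i\to[1]^2E_i\big)\to[1]^4(\neg p_i\vee f_{i'})$.

Put $C:=\bigvee_i(\neg\neg p_i\to f_i)$. The *rule of $W$* is $D_W/C$.

In the intended reading, each column and each row is a possible outcome, and at most one outcome occurs. The variable $s_i$ says that an outcome of sort $i$ occurs, and $p_i$ says that it is also confirmed. A hypothesis proves $a_i$ when it rules out all outcomes of sort $i$ except a specified one. It proves $u_i$ when the specified outcomes of sorts $i$ and $i'$ are consecutive, and $r^t_{ij}$ when the specified cell carries the tile $t$. It proves $f_i$ when it rules out some confirmed outcome of sort $i$.

In an arbitrary solution, (D2) and (D3) will produce finitely many rows and columns. Then (D6) gives each of them a successor, and (D4) and (D5) tile the resulting grid.

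## 5 The logic of 1-provability of HA: undecidability

This section proves Theorems A and B. Both follow from the next statement, whose two parts are proved in Subsections 5.1 and 5.2.

**Theorem 5.1 (Reduction).** *Let $W$ be a tile system.*

1. *If $W$ has a periodic tiling, there is a substitution $*$ with $\vdash D_W^*$ and $\nvdash C^*$.*
2. *For every substitution $*$, $\mathsf{HA}$ proves that for all $\theta\in\Pi_1$,*
$$\Box(\theta\to D_W^*)\to\Box^{11}\big(\Box(\theta\to C^*)\vee\mathrm{Per}_W\big).$$

**Theorem 5.2 (Undecidability).** *$\mathsf{PL}_1(\mathsf{HA})$ is undecidable. So is $\mathsf{PL}_{01}(U)$ for every theory $U$ with $\mathsf{HA}\subseteq U\subseteq\mathsf{TA}$.*

*Proof.* Put $\Phi_W:=[1]D_W\to[1]^{12}C$.

Suppose that $W$ has no tiling, so that $\vdash\neg\mathrm{Per}_W$. Fix $*$ and reason in $\mathsf{HA}$. From $[1]D_W^*$ we get a true $\theta\in\Pi_1$ with $\Box(\theta\to D_W^*)$. Theorem 5.1(2) gives $\Box^{12}(\theta\to C^*)$, and Lemma 2.1 gives $[1]^{12}C^*$. Hence $\Phi_W\in\mathsf{PL}_1(\mathsf{HA})$ and $\Box\Phi_W\in\mathsf{PL}_{01}(U)$.

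Suppose that $W$ has a periodic tiling, and take $*$ from Theorem 5.1(1). Then $\vdash[1]D_W^*$, while $\nvdash[1]^{12}C^*$ by Corollary 3.2. So $\nvdash\Phi_W^*$. Hence $\Phi_W\notin\mathsf{PL}_1(\mathsf{HA})$ and $\Box\Phi_W\notin\mathsf{PL}_{01}(U)$.

A decision procedure for either logic would therefore contradict Theorem 2.2. ∎

**Theorem 5.3 (Non-axiomatizability).** *Neither $\mathsf{PL}_{01}(\mathsf{TA})$ nor the set of admissible $\mathcal L_1$-rules is recursively enumerable.*

*Proof.* By Theorem 5.1, with a provable $\theta$, and by soundness, $D_W/C$ is admissible exactly when $W$ has no periodic tiling. Admissibility of $D_W/C$ is also equivalent to $(\Box D_W\to\Box C)\in\mathsf{PL}_{01}(\mathsf{TA})$.

The set of systems with a periodic tiling is recursively enumerable, and by Theorem 2.2 it is not recursive. So its complement is not recursively enumerable. ∎

**Question 1.** Is $\mathsf{PL}_1(\mathsf{HA})$ recursively enumerable?

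**Question 2.** Is the unimodal logic $\mathsf{PL}_1(\mathsf{TA})$ decidable?

### 5.1 First reduction step: a periodic tiling refutes the rule

This subsection proves Theorem 5.1(1). Let $\tau$ be a periodic tiling of $\mathbb Z_m\times\mathbb Z_n$. By doubling the periods we may assume that $m$ and $n$ are even.

Let $X$ be the disjoint union of $\mathbb Z_m$ and $\mathbb Z_n$. Let $X_0,X_1$ be the even and odd elements of $\mathbb Z_m$, and $X_2,X_3$ those of $\mathbb Z_n$. Thus $x\in X_i$ implies $x+1\in X_{i'}$. For a column and a row, given in either order, $\tau(x,y)$ denotes the tile where they meet.

Take $\sigma_x$ $(x\in X)$ from Lemma 2.3. For each $\sigma_x$ take $\rho_x$ from Lemma 2.4. For $x\in X_i$ put
$$\lambda_x:=\sigma_x\wedge\rho_x,\qquad o_x:=\bigwedge_{z\in X_i\setminus\{x\}}\neg\sigma_z.$$
Each $o_x$ is $\Pi_1$. Omitting the star, we define the substitution by
$$s_i:=\bigvee_{x\in X_i}\sigma_x,\qquad p_i:=\bigvee_{x\in X_i}\lambda_x,\qquad f_i:=\bigvee_{x\in X_i}\neg\lambda_x,\qquad a_i:=\bigvee_{x\in X_i}o_x,$$
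$$u_i:=\bigvee_{x\in X_i}(o_x\wedge o_{x+1}),\qquad r^t_{ij}:=\bigvee\{o_x\wedge o_y: x\in X_i,\ y\in X_j,\ \tau(x,y)=t\}.$$

For $x\in X_i$ we have
$$\vdash\lambda_x\to p_i\wedge o_x\wedge o_y\quad\text{for }y\notin X_i,\tag{5.1}$$
$$\vdash o_x\wedge o_z\to\neg p_i\quad\text{for }z\in X_i\setminus\{x\}.\tag{5.2}$$

**The conclusion is unprovable.** If $\vdash C$, two applications of Corollary 3.2 give $\vdash\neg\neg p_i\to\neg\lambda_x$ for some $i$ and $x\in X_i$. Then $\vdash\neg\lambda_x$, contrary to Lemma 2.4(1).

It remains to prove $D_W$ in $\mathsf{HA}$.

**(D1).** The $\sigma_x$ are exclusive, and $\neg s_i$ and $\neg p_i$ are $\Pi_1$.

**(D4).** The first formula follows by distributivity. For the second, assume $o_x\wedge o_y$ with $x\in X_i$ and $y\in X_{i'}$. If $y=x+1$, then $u_i$ holds. Otherwise every disjunct $o_z\wedge o_{z+1}$ of $u_i$ has $z\ne x$ or $z+1\ne y$. So $u_i\to E_i$ by (5.2).

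**(D5).** Assume one disjunct of each antecedent, say
$$o_x\wedge o_{x+1},\qquad o_{x_1}\wedge o_{y_1},\qquad o_{x_2}\wedge o_{y_2},$$
with $\tau(x_1,y_1)=t$ and $\tau(x_2,y_2)=v$. Since $(t,v)\notin M_i$, one of the equations $x_1=x$, $x_2=x+1$, $y_1=y_2$ fails. Now apply (5.2).

For each remaining formula we reason in $\mathsf{HA}$. Let $\theta$ be a true $\Pi_1$-sentence witnessing the outer $[1]$ of its antecedent.

**(D2).** For $x\in X_i$ we have $\vdash o_x\to[1]a_i$, so $\Box(\theta\wedge o_x\to[1]\neg p_i)$. Theorem 3.1(c) gives $\Box^2(\theta\wedge o_x\to\neg p_i)$. By (5.1), $\Box^2(\theta\to\neg\lambda_x)$. Conjoining over $x$ gives $\Box^2(\theta\to\neg p_i)$, and Lemma 2.1 gives $[1]^2\neg p_i$.

**(D3).** Theorem 3.1(a) gives
$$\Box\bigvee_{x\in X_i}\Box(\theta\wedge\neg\neg s_i\wedge\neg p_i\to o_x).$$
Reason under the outer box and assume the disjunct for $x$. For $z\in X_i\setminus\{x\}$, the sentence $\sigma_z\wedge\neg\rho_z$ provably implies $\neg\neg s_i\wedge\neg p_i\wedge\neg o_x$. Hence $\Box(\theta\wedge\sigma_z\to\neg\neg\rho_z)$, and Lemma 2.4(2) gives $\Box(\theta\to\neg\sigma_z)$. Therefore $\Box(\theta\to o_x)$.

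We have shown $\Box^2(\theta\to a_i)$, so $[1]^2a_i$.

**(D6).** For $x\in X_i$ put $\Gamma_x:=\theta\wedge o_x\wedge o_{x+1}$. Since $\vdash o_x\wedge o_{x+1}\to[1]u_i$, we have $\Box(\Gamma_x\to[1]^2E_i)$. Applying Theorem 3.1(c) twice and then (a) gives
$$\Box^3\big(\Box(\Gamma_x\to\neg p_i)\vee\Box(\Gamma_x\to\neg p_{i'})\big).$$
By (5.1), and conjoining over $x$,
$$\Box^3\bigwedge_{x\in X_i}\big(\Box(\theta\to\neg\lambda_x)\vee\Box(\theta\to\neg\lambda_{x+1})\big).$$
Distribute this finite conjunction. If every $x$ takes the left alternative, then $\Box(\theta\to\neg p_i)$. If some $x$ takes the right one, then $\Box(\theta\to f_{i'})$. Hence $\Box^4(\theta\to\neg p_i\vee f_{i'})$, and Lemma 2.1 finishes the proof. ∎

### 5.2 Second reduction step: recovering a periodic tiling

This subsection proves Theorem 5.1(2). Fix an arbitrary substitution and omit the star. We argue in $\mathsf{PA}$, assuming $\theta\in\Pi_1$ and $\Box(\theta\to D_W)$. Here $\vdash A$ stands for $\Box A$, and $\vdash_\theta A$ for $\Box(\theta\to A)$.

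**Convention on rounds.** Theorem 3.1 delivers its conclusions under an extra box, so we divide the argument into *rounds*. Before each round we hold a $\Sigma_1$-statement $Y_k(\theta)$ asserting the existence of certain finite lists of formulas and proofs. In the round we apply Theorem 3.1 to finitely many available proofs, and then continue as if its conclusions held without the outer box.

Let $Y_{k+1}(\theta)$ assert the existence of both the old and the new data. What the round establishes is
$$\mathsf{PA}\vdash Y_k(\theta)\to\Box Y_{k+1}(\theta).$$
Indeed, the old data enter the box by $\Sigma_1$-completeness, and the finitely many boxed conclusions can be conjoined.

Our initial assumption is $Y_0$. There will be eleven rounds, followed by a last step proving $Y_{11}(\theta)\to\Box(\theta\to C)\vee\mathrm{Per}_W$. The universal closures of all these implications are $\Pi_2$, so $\mathsf{HA}$ proves them. Composing them under boxes gives Theorem 5.1(2).

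**Round 1: witnesses for $s_i$ and $p_i$.** Apply Theorem 3.1(b) to the last two formulas of (D1), with hypotheses $\theta\wedge\neg s_i$ and $\theta\wedge\neg p_i$. This shows that $\neg s_i$ and $\neg p_i$ are equivalent over $\theta$ to $\Pi_1$-sentences. So there are bounded formulas $\varepsilon_i,\delta_i$ with
$$\vdash_\theta\neg s_i\leftrightarrow\forall x\,\neg\varepsilon_i(x),\qquad\vdash_\theta\neg p_i\leftrightarrow\forall c\,\neg\delta_i(c).$$

For $\pi\in\Pi_1$ define the $\Pi_1$-sentences
$$\pi^{+i}:=\forall x\,\forall y\,\big(\varepsilon_i(x)\wedge\forall c<y\,\neg\delta_i(c)\to\mathrm{Sat}(\pi,y)\big),$$
$$\pi^{-i}:=\forall c\,\big(\delta_i(c)\wedge\forall e<c\,\neg\delta_i(e)\to\neg(\pi{\restriction}c)\big).$$
The first says that, if sort $i$ occurs, $\pi$ survives until the first witness for $p_i$. The second says that $\pi$ has failed by the time of that witness. We have:

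- **(A1)** $\ \vdash_\theta\pi^{+i}\wedge\neg\neg s_i\wedge\neg p_i\to\pi$.
- **(A2)** $\ \vdash_\theta\neg s_i\to\pi^{+i}\wedge\pi^{-i}$.
- **(A3)** $\ \vdash_\theta\pi^{+i}\wedge\pi^{-i}\to\neg p_i$.
- **(A4)** $\ \vdash_\theta\forall c\,\big(\delta_i(c)\wedge\pi{\restriction}c\to\pi^{+i}\big)$.

For (A1), use $\neg\neg\exists x\,\varepsilon_i(x)$ and the decidability of $\mathrm{Sat}$. In (A2) both conclusions hold vacuously, since $p_i\to s_i$. For (A3), suppose that $\delta_i$ has a witness and take the least one, $c$. Then $\neg\neg s_i$ holds, so $\pi^{+i}$ gives $\pi{\restriction}c$, contradicting $\pi^{-i}$. For (A4), if no witness of $\delta_i$ lies below $y$, then $y\le c$.

**Rounds 2 and 3: a finite cover.** We treat all four sorts simultaneously; fix one, $i$. If $k$ is a proof of $\pi\to a_i$ with $\pi\in\Pi_1$, put $\pi_k:=\pi$. Otherwise put $\pi_k:=\forall y\,\bot$. In both cases $\vdash\pi_k\to a_i$.

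By diagonalization choose a $\Pi_1$-sentence $\Gamma$ with
$$\vdash\Gamma\leftrightarrow\forall c\,\forall k\,\Big(\delta_i(c)\wedge\forall d<k\,\neg\mathrm{Prf}(d,\theta\wedge\Gamma\to\neg p_i)\to\neg(\pi_k{\restriction}c)\Big).$$
We claim that
$$\vdash\theta\wedge\Gamma\to\big([1]a_i\to[1]\neg p_i\big).\tag{5.3}$$

Reason in $\mathsf{HA}+\theta+\Gamma$. Suppose that $\pi\in\Pi_1$ is true and $k$ proves $\pi\to a_i$. If some $d<k$ proves $\theta\wedge\Gamma\to\neg p_i$, then $[1]\neg p_i$ holds. Otherwise the absence of such a $d$ is provable, and so
$$\Box\big(\Gamma\to\forall c\,(\delta_i(c)\to\neg(\pi{\restriction}c))\big).$$
Hence $\Box(\theta\wedge\Gamma\wedge\pi\to\neg p_i)$, and again $[1]\neg p_i$. The case distinction is decidable, so (5.3) is proved.

Lemma 2.1 and (D2) now give $\vdash\theta\wedge\Gamma\to[1]^2\neg p_i$. Two rounds of Theorem 3.1(c) yield a proof $m_i$ of $\theta\wedge\Gamma\to\neg p_i$.

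Provably, therefore, only $k\le m_i$ matter in the definition of $\Gamma$. By (A4), $\vdash_\theta\bigwedge_{k\le m_i}\neg\pi_k^{+i}\to\Gamma$. Thus
$$\vdash_\theta\bigwedge_{k\le m_i}\neg\pi_k^{+i}\to\neg p_i.\tag{5.4}$$

**Rounds 4 and 5: atoms.** The *atoms of sort $i$* are the sentences $\alpha=\pi_k^{+i}$ for $k\le m_i$, regarded as indexed by $(i,k)$. Put $\bar\alpha:=\pi_k^{-i}$, and let $\mathcal A_i$ be the set of these atoms.

By (A1) and Lemma 2.1,
$$\vdash\theta\wedge\alpha\to[1](\neg\neg s_i\wedge\neg p_i\to a_i).$$
So (D3) and two rounds of Theorem 3.1(c) give $\vdash_\theta\alpha\to a_i$. For $\alpha\in\mathcal A_i$ we now have:

- **(B1)** $\ \vdash_\theta\alpha\to a_i$.
- **(B2)** $\ \vdash_\theta\bigwedge_{\beta\in\mathcal A_i}\neg\beta\to\neg p_i$.
- **(B3)** $\ \vdash_\theta\neg\neg p_l\to\alpha\wedge\bar\alpha$ for every sort $l\ne i$.
- **(B4)** $\ \vdash_\theta\alpha\wedge\bar\alpha\to\neg p_i$.
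- **(B5)** If $\vdash_\theta\alpha\to\neg p_i$, then $\vdash_\theta\bar\alpha$.

Here (B2) is (5.4), (B3) follows from (A2) and (D1), (B4) is (A3), and (B5) follows from (A4).

**Round 6: tiles and neighbours.** Apply Theorem 3.1(a) to (D4) and (B1).

For $\alpha\in\mathcal A_i$ and $\gamma\in\mathcal A_j$, with $j$ transversal to $i$, we obtain a tile $t(\alpha,\gamma)=t(\gamma,\alpha)$ such that
$$\vdash_\theta\alpha\wedge\gamma\to r_{ij}^{\,t(\alpha,\gamma)}.$$
For each $\alpha\in\mathcal A_i$ we also obtain a set $Z_\alpha\subseteq\mathcal A_{i'}$ such that
$$\vdash_\theta\alpha\wedge\beta\to u_i\quad(\beta\in Z_\alpha),\qquad\vdash_\theta\alpha\wedge\beta\wedge u_i\to E_i\quad(\beta\in\mathcal A_{i'}\setminus Z_\alpha).$$

**Rounds 7 to 11: successors and matching.** For $\alpha\in\mathcal A_i$ define the $\Pi_1$-sentences
$$N_\alpha:=\bigwedge_{\beta\in Z_\alpha}\bar\beta,\qquad\chi:=\theta\wedge\alpha\wedge N_\alpha.$$
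For every $\beta\in\mathcal A_{i'}$ we have $\vdash\chi\wedge\beta\wedge u_i\to E_i$. This follows from (B4) if $\beta\in Z_\alpha$, and from Round 6 otherwise. We claim that
$$\vdash\chi\to\big([1]u_i\to[1]^2E_i\big).\tag{5.5}$$

Reason in $\mathsf{HA}+\chi$, and let $\pi\in\Pi_1$ be true with $\Box(\pi\to u_i)$. Then $\Box(\chi\wedge\pi\wedge\beta\to E_i)$ for each $\beta\in\mathcal A_{i'}$. Theorem 3.1(a) is a theorem of $\mathsf{HA}$, so we may use it inside this derivation without spending a round. It gives
$$\Box\bigwedge_{\beta\in\mathcal A_{i'}}\Big(\Box(\chi\wedge\pi\wedge\beta\to\neg p_i)\vee\Box(\chi\wedge\pi\wedge\beta\to\neg p_{i'})\Big).$$
Distribute under the outer box. If some $\beta$ takes the left alternative, (B3) gives $\Box(\chi\wedge\pi\to\neg p_i)$. If every $\beta$ takes the right one, (B2) gives $\Box(\chi\wedge\pi\to\neg p_{i'})$. Hence $\Box^2(\chi\wedge\pi\to E_i)$, and so $[1]^2E_i$. This proves (5.5).

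By Lemma 2.1 and (D6), $\vdash\chi\to[1]^4(\neg p_i\vee f_{i'})$. Rounds 7 to 10 remove the four modalities, and Round 11 selects a disjunct:
$$\vdash_\theta\alpha\wedge N_\alpha\to\neg p_i\qquad\text{or}\qquad\vdash_\theta\alpha\wedge N_\alpha\to f_{i'}.\tag{5.6}$$

In Round 11 we also treat every *mismatch*. This is a triple $\alpha\in\mathcal A_i$, $\beta\in Z_\alpha$, $\gamma\in\mathcal A_j$, with $j$ transversal to $i$, such that $(t(\alpha,\gamma),t(\beta,\gamma))\notin M_i$. For a mismatch, Round 6 and (D5) give $\vdash_\theta\alpha\wedge\beta\wedge\gamma\to E_i\vee\neg p_j$. Theorem 3.1(a) then yields
$$\vdash_\theta\alpha\wedge\beta\wedge\gamma\to\neg p_l\quad\text{for some }l\in\{i,i',j\}.\tag{5.7}$$

**Last step: the torus.** No further extraction is used. Assume $\nvdash_\theta C$; we construct a periodic tiling. Call $\alpha\in\mathcal A_i$ *live* if $\nvdash_\theta\alpha\to\neg p_i$.

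*Every sort has a live atom.* Otherwise (B2) gives $\vdash_\theta\neg p_i$ for some $i$, and hence $\vdash_\theta C$.

*If $\alpha\in\mathcal A_i$ is live, then $Z_\alpha$ contains a live atom.* By (B3), $\vdash_\theta p_i\to N_\alpha$. So the first alternative in (5.6) would contradict the liveness of $\alpha$, and the second holds. If no member of $Z_\alpha$ were live, (B5) would give $\vdash_\theta N_\alpha$, and hence $\vdash_\theta\alpha\to f_{i'}$. By (B3) we would get $\vdash_\theta\neg\neg p_{i'}\to f_{i'}$, and so $\vdash_\theta C$.

*No mismatch consists of live atoms.* In (5.7), the sentence $p_l$ implies the two atoms whose sort is not $l$, by (B3). So the atom of sort $l$ is not live.

Choose a live $g(\alpha)\in Z_\alpha$ for each live $\alpha$. The map $g$ sends the nonempty finite set of live atoms of sorts $0$ and $1$ into itself, so it has a cycle $(\alpha_x)_{x\in\mathbb Z_m}$. In the same way it has a cycle $(\gamma_y)_{y\in\mathbb Z_n}$ among the live atoms of sorts $2$ and $3$. Since live atoms form no mismatch,
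$$\tau(x,y):=t(\alpha_x,\gamma_y)$$
is a periodic tiling. Thus $\Box(\theta\to C)\vee\mathrm{Per}_W$ holds, and Theorem 5.1 is proved. ∎
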